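\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{num}[tm]{}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\overline{k}}

\begin{document}

\title{Proper maps to toric varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the decomposition theorem holds over a finite field, with simple summands, for proper toric maps restricted to Delsarte varieties, to universal complete intersections and to toric images of products of curves. We deduce that, for arbitrary Newton polytopes, it holds for a set of complete intersections of density one.
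\end{abstract}

\tableofcontents

\section{Introduction, notation, basic geometry, statements}

\subsection{Introduction}

Let $f:Z\to Y$ be a proper map of varieties over a finite field. By \cite{BBD}, the direct image $Rf_*\I_Z$ of the intersection complex is semisimple over an algebraic closure. Over the finite field its summands could contain Jordan blocks of Frobenius, and de Cataldo asks in \cite[Remark 2.1.2]{dC} whether they ever do. De Cataldo, Haines and Li \cite{dCHL} conjecture that $Rf_*\I_Z$ is semisimple and that Frobenius acts semisimply on its stalks. When $Y$ is a point, this contains the semisimplicity conjecture of Grothendieck and Serre.

The conjecture is proved in \cite{dC} for proper toric maps, and in \cite{dCHL} for convolution maps of (affine) flag varieties; see the latter for earlier results on flag varieties. Both proofs compute the cohomology of every fiber and find that it is of Tate type. This method stops as soon as the fibers are general hypersurfaces, since nothing is known about Jordan blocks on the cohomology of an individual hypersurface of large dimension and degree.

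In this paper we prove semisimplicity for a class of maps whose fibers are arbitrary. Theorem \ref{main}.a does so for the restriction of any proper toric map to a variety \emph{of Fermat type}. This class contains all toric varieties, all Delsarte complete intersections, and the universal complete intersection with any prescribed Newton polytopes, in any toric compactification. Locally on the target, every projective map is a base change of one of the maps we treat. Theorem \ref{main}.b proves the statement about stalks on a subset of density one of each orbit of the target. Theorem \ref{main}.c specializes the universal family, and gives the decomposition theorem over the field of definition for almost all complete intersections.

The proof uses the total space in place of the fibers. A Jordan block in a summand of $Rf_*\I_Z$ survives in the compactly supported cohomology of some orbit with coefficients in some character sheaf (Proposition \ref{crit}). For a variety of Fermat type these groups are built, one weight at a time, from the cohomology of curves and Fermat varieties, where semisimplicity is due to Weil.

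We do not prove the general conjecture. Removing the exceptional set from Theorem \ref{main}.b would already prove the Grothendieck--Serre conjecture; see Remark \ref{sharp}.

Several ingredients and special cases come from earlier work. The study of a perverse sheaf on a torus through its twists by characters is due to Katz \cite{Ka} and to Gabber and Loeser \cite{GL}; see also \cite{FFK}. The irreducibility theorems of \cite{Ka} control the generic summands of one-parameter hypergeometric families. The universal hypersurface over a complete linear system can be approached from \cite{dC} through the Radon transform \cite{Br}. Covering a Delsarte variety by a Fermat variety is Shioda's device \cite{Sh}. The passage from a semisimple sheaf to a dense set of semisimple Frobenius elements is a standard use of the Chebotarev theorem; compare \cite{LP}.

\subsection{Notation}

We fix a finite field $k$ of characteristic $p$, an algebraic closure $\kb$, and a prime $\ell\ne p$. The extension of $k$ of degree $n$ is $k_n$. A variety is a reduced separated $k$-scheme of finite type. A complex is an object of $D^b_m(-,\Ql)$, which carries the middle perversity $t$-structure \cite{BBD}. It is \emph{semisimple} if it is a direct sum of shifted simple perverse sheaves, over $k$.

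Cohomology groups are taken after base change to $\kb$ and carry the action of the geometric Frobenius. Such a group is \emph{$F$-semisimple} if this action is diagonalizable. The property is unchanged when $k$ is replaced by a finite extension. A graded group $H^*$ is \emph{pure} if $H^b$ is pure of weight $b$ for every $b$.

The intersection complex $\I_Z$ is normalized to be $\Ql$ on the smooth locus. If $Z$ is reducible, it is the direct sum over the irreducible components. We write $E_n$ for the rank $n$ sheaf on $\operatorname{Spec}k$ on which Frobenius acts by one unipotent Jordan block, and also for its pull-backs.

Toric varieties are normal and split, and toric maps restrict to homomorphisms of the dense tori, as in \cite{dC}. The dense torus of $X$ is $T_X$. A cone $\sigma$ of the fan gives an orbit $O(\sigma)$, an affine open set $U_\sigma$, and a toric retraction $U_\sigma\to O(\sigma)$.

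A set of closed points of an irreducible variety of positive dimension is \emph{negligible} if it has Dirichlet density zero. In dimension zero, negligible means empty. Finite unions of negligible sets are negligible, and so is the set of closed points of a proper closed subset.

\subsection{Some basic geometry}

\begin{num}\label{n1}
{\bf Character sheaves.}
Let $G$ be a connected commutative algebraic group over $k$. The Lang isogeny attaches to each character $\theta$ of $G(k_n)$ a lisse sheaf $L_\theta$ on $G_{k_n}$. It has rank one and finite order, and its trace function on $G(k_n)$ is $\theta$. A \emph{Kummer sheaf} is the pull-back of such a sheaf along a map to a torus. After a finite extension of $k$, it is the pull-back of a character sheaf on $\Gm$ along a unit.
\end{num}

\begin{num}\label{n2}
{\bf Pairs and strata.}
A \emph{pair} $(P,D)$ consists of a smooth projective geometrically connected variety and a simple normal crossing divisor. Its \emph{interior} is $j:U=P\setminus D\hookrightarrow P$. The \emph{closed strata} are $P$ and the connected components of the intersections of components of $D$. An \emph{open stratum} is a closed stratum with the smaller ones removed. We always enlarge $k$ so that all strata are geometrically connected.

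For a Kummer sheaf $\chi$ on $U$, put $\chi^\natural:=j_*\chi$ (not derived). This sheaf vanishes on the components of $D$ along which $\chi$ is ramified, and is lisse of rank one on their complement.
\end{num}

\begin{num}\label{n3}
{\bf Fermat pairs.}
A \emph{Fermat pair} is a finite product of pairs of the following kinds:
\begin{enumerate}
\item[i)] a curve with a finite set of points;
\item[ii)] a Fermat hypersurface $x_0^N+\dots+x_{m+1}^N=0$ in $\PP^{m+1}$, where $m\ge2$ and $p\nmid N$, with the divisor $x_0\cdots x_{m+1}=0$;
\item[iii)] a variety with $F$-semisimple cohomology, for instance an abelian variety, with the empty divisor.
\end{enumerate}
The cohomology of a smooth projective curve is $F$-semisimple by Weil's theorem \cite[p.~203]{Mu}. So is that of a Fermat hypersurface: its primitive cohomology is a sum of one-dimensional eigenspaces for $\mu_N^{m+2}$ \cite{SK}, and this group commutes with Frobenius once $\mu_N\subseteq k$.
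\end{num}

\begin{num}\label{n4}
{\bf Varieties of Fermat type.}
Let $\nu:Z\to X$ be a finite map to a toric variety, for instance a closed embedding. We say that $Z$ is \emph{of Fermat type over $X$} if the following holds after a finite extension of $k$. Each irreducible component of $Z$ receives a dominant map from the interior of a Fermat pair, and the composition of this map with $\nu$ takes values in $T_X$. No condition is imposed on the singularities of $Z$ or on the way it meets the toric boundary.
\end{num}

\begin{num}\label{n5}
{\bf Products of curves.}
A torus is the interior of a Fermat pair, so $X$ is of Fermat type over itself. More generally, let $C_1,\dots,C_r$ be smooth curves with maps $g_i:C_i\to T_X$. The closure in $X$ of the image of $g_1\cdots g_r:\prod C_i\to T_X$ is of Fermat type. If this map is finite, so is the normalization of $X$ in $\prod C_i$. Artin--Schreier curves are allowed, so the families that carry Kloosterman sums are included.
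\end{num}

\begin{num}\label{n6}
{\bf Delsarte complete intersections.}
Let $Z^\circ\subseteq T_X$ be the reduced zero locus of equations
\[
1+\sum_{j=1}^{s_i}c_{ij}x^{m_{ij}}=0\qquad(1\le i\le r),
\]
where $c_{ij}\neq0$ and the characters $m_{ij}$ are linearly independent. We claim that its closure in $X$ is of Fermat type.

The $m_{ij}$ define a surjection $\varphi:T_X\to\prod\Gm^{s_i}$, and $Z^\circ=\varphi^{-1}(H)$ with $H$ a product of hyperplanes. Choose a homomorphism $\psi$ in the other direction such that $\varphi\psi=[N']$ for some $N'>0$. The map $(y,t)\mapsto\psi(y)t$ sends $[N']^{-1}(H)\times\ker\varphi$ onto $Z^\circ$. Over $\kb$, the reduced components of the source are products of a torus and of open Fermat varieties, whose degree is the prime-to-$p$ part of $N'$. This proves the claim.

The total space of the Dwork pencil $x_1^n+\dots+x_n^n=\lambda x_1\cdots x_n$ in $\PP^{n-1}\times\PP^1$ is an example.
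\end{num}

\begin{num}\label{n7}
{\bf Universal complete intersections.}
Let $A_1,\dots,A_r$ be finite sets of characters of $T_X$, each with at least two elements, and let $B=\prod\Gm^{A_i}$. The equations
\begin{equation}\label{univ}
\sum_{m\in A_i}b_{im}x^m=0\qquad(1\le i\le r)
\end{equation}
define a subvariety of $T_X\times B$. Dividing each equation by one of its terms puts them in the form \ref{n6}, because every term involves its own coordinate $b_{im}$. Hence the closure of this subvariety in any toric variety with dense torus $T_X\times B$ is of Fermat type.

For a closed point $b\in B$, let $Z_b\subseteq X_{k(b)}$ be the closure of the reduced zero locus of (\ref{univ}) in $(T_X)_{k(b)}$.
\end{num}

\subsection{The decomposition theorem for varieties of Fermat type}

\begin{tm}\label{main}
{\rm({\bf Decomposition theorem over finite fields})}
Let $f:X\to Y$ be a proper toric map over $k$.
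\begin{enumerate}
\item[\rm a)] Let $\nu:Z\to X$ be of Fermat type. Then $R(f\nu)_*\I_Z$ is semisimple over $k$.

\item[\rm b)] Let $Z$ be as in {\rm a)} and let $O\subseteq Y$ be an orbit. For all closed points $y\in O$ outside a negligible set, $H^*((f\nu)^{-1}(y),\I_Z)$ is $F$-semisimple.

\item[\rm c)] Let $A_1,\dots,A_r$ be arbitrary, as in \ref{n7}. For all closed points $b\in B$ outside a negligible set, $Rf_*\I_{Z_b}$ is semisimple over $k(b)$. In particular, if $X$ is complete, then the intersection cohomology of $Z_b$ is $F$-semisimple for all $b$ outside a negligible set.
\end{enumerate}
\end{tm}

\begin{rmk}
Assertion a) is proved in \S\ref{pfa}, assertion b) in \S\ref{pfb}, and assertion c), which builds on a), in \S\ref{pfc}. The case $Z=X$ of a) is the semisimplicity statement of \cite[Theorem 1.4.1]{dC}. The explicit form of the summands found there is special to that case. Here the supports include discriminants, and the local systems need not have finite monodromy.
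\end{rmk}

\begin{rmk}\label{sharp}
({\bf The maps covered are versal})
Let $V$ be the affine space of $r$-tuples of forms of degree $d\ge1$ on $\PP^n$, $n\geq1$, and let $\cZ\subseteq\PP^n\times V$ be their universal zero locus. It is a vector bundle over $\PP^n$, hence smooth and irreducible, and it is of Fermat type by \ref{n7}. Theorem \ref{main} applies to $\cZ\to V$. Every closed subscheme of a projective space over an affine variety is a base change of such a map. In particular, every projective variety is a fiber of one. If the negligible set in b) were empty for all these maps, Frobenius would act semisimply on the cohomology of every projective variety.
\end{rmk}

\section{Decomposition theorem for maps to toric varieties}

\subsection{A criterion for semisimplicity over finite fields}

We start from the following known statement. The splitting into shifted pure perverse sheaves is \cite[Proposition 2.1.1]{dC}, and the description of the indecomposable pure perverse sheaves is \cite[5.3.9]{BBD}.

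\begin{pr}\label{package}
The indecomposable pure perverse sheaves on a variety are the $S\otimes E_n$ with $S$ simple. If $h:Z\to Y$ is proper and $K$ is a pure perverse sheaf on $Z$, then there is an isomorphism over $k$
\begin{equation}\label{dec}
Rh_*K\;\cong\;\bigoplus_i S_i\otimes E_{n_i}[-d_i],
\end{equation}
with each $S_i$ simple.
\end{pr}

Thus $Rh_*K$ is semisimple if and only if all the $n_i$ are $1$. Over a finite extension of $k$, each $S_i$ becomes semisimple and $E_n$ remains a Jordan block of size $n$. So the semisimplicity of $Rh_*K$ may be checked after such an extension.

\begin{pr}\label{crit}
{\rm({\bf Criterion by characters})}
Let $h:Z\to Y$ be proper and let $K$ be a pure perverse sheaf on $Z$. Suppose that $Y$ is the union of finitely many locally closed subvarieties $W_\alpha$, each embedded as a locally closed subvariety of a connected commutative algebraic group $G_\alpha$. Suppose that
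\[
H^*_c\bigl(h^{-1}(W_\alpha),\,K\otimes h^*L_\theta\bigr)
\]
is $F$-semisimple for every $\alpha$, every $n$ and every character $\theta$ of $G_\alpha(k_n)$. Then $Rh_*K$ is semisimple.
\end{pr}

\begin{proof}
Let $S\otimes E_m[-d]$ be a summand in (\ref{dec}). Some $W=W_\alpha$ contains the generic point of the support of $S$. It therefore contains a closed point $y$ at which the stalk of $S$ is nonzero and lies in a single degree. The powers of an automorphism of a nonzero vector space cannot all have trace zero. Hence, for some multiple $n$ of $\deg y$, the trace function $t$ of $S$ on $W(k_n)$ is not identically zero.

By Fourier inversion on the finite abelian group $G_\alpha(k_n)$, there is a character $\theta$ such that
\[
\sum_{w\in W(k_n)}\theta(w)\,t(w)\ne0 .
\]
By the trace formula, $H:=H^*_c(W,S\otimes L_\theta)$ is nonzero.

By proper base change and the projection formula, a shift of $H\otimes E_m$ is a direct summand of $H^*_c(h^{-1}(W),K\otimes h^*L_\theta)$, which is $F$-semisimple. An eigenline $\Lambda\subseteq H$ gives a submodule $\Lambda\otimes E_m$, on which Frobenius is a Jordan block of size $m$. So $m=1$.
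\end{proof}

An extension of $F$-semisimple groups need not be $F$-semisimple. We get around this with weights.

\begin{lm}\label{ss}
Let $E_1^{a,b}\Rightarrow H^{a+b}$ be a Frobenius-equivariant spectral sequence with finitely many nonzero terms. If each $E_1^{a,b}$ is $F$-semisimple and pure of weight $b$, then $H^*$ is $F$-semisimple.
\end{lm}

\begin{proof}
The graded pieces of $H^n$ are subquotients of the $E_1^{n-b,b}$. They are $F$-semisimple and have distinct weights, so no two of them share an eigenvalue. The decomposition of $H^n$ into generalized eigenspaces therefore splits the filtration.
\end{proof}

\subsection{Kummer cohomology of Fermat pairs}

Let $(P,D)$ be a pair and $\chi$ a Kummer sheaf on its interior. Consider the condition
\begin{equation}\tag{$*$}
H^*(S,\chi^\natural)\text{ is pure and $F$-semisimple for every closed stratum }S.
\end{equation}

\begin{lm}\label{base}
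Condition $(*)$ holds for every Kummer sheaf on the interior of a Fermat pair.
\end{lm}

\begin{proof}
We may enlarge $k$. By Rosenlicht's theorem, a unit on a product is a product of units on the factors. So $\chi$ is an external product of Kummer sheaves. Let $N'$ be its order, which is prime to $p$. For each factor we choose a finite cover by a smooth variety, \'etale over the interior, that trivializes the corresponding sheaf.

For a curve, take the normalization in the Kummer cover. For a factor of kind iii), all units are constant and we take the identity. On a Fermat hypersurface of degree $N$ and dimension at least two, the boundary components are irreducible hyperplane sections. Hence every unit is a constant times a monomial of degree zero. We take the cover $x_i\mapsto x_i^{N'}$ by the Fermat hypersurface of degree $NN'$.

Let $\pi:\widetilde P\to P$ be the product of these covers. Since $\widetilde P$ is normal, $\pi_*\Ql=j_*j^*\pi_*\Ql$. So $\chi^\natural$ is a direct summand of $\pi_*\Ql$, and $H^*(S,\chi^\natural)$ is a direct summand of $H^*(\pi^{-1}(S))$. The reduced variety $\pi^{-1}(S)$ is a disjoint union of products of smooth projective curves, Fermat hypersurfaces and factors of kind iii). Its cohomology is pure and $F$-semisimple by \ref{n3} and the K\"unneth formula.
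\end{proof}

\begin{lm}\label{blow}
Let $\pi:P'\to P$ be the blow-up of a closed stratum $C$ of codimension two, and let $D'=\pi^{-1}(D)$. If $(P,D,\chi)$ satisfies $(*)$, then so does $(P',D',\chi)$.
\end{lm}

\begin{proof}
Let $D_1,D_2$ be the components of $D$ containing $C$, and let $E$ be the exceptional divisor. Write $\chi'$ for the extension of $\chi$ to $P'$ defined in \ref{n2}. The monodromy of $\chi$ around $E$ is the product of its monodromies around $D_1$ and $D_2$. Let $S'$ be a closed stratum of $P'$. Then $S=\pi(S')$ is a closed stratum of $P$.

Suppose first that $\chi$ is unramified along $D_1$ and $D_2$. Then $\chi'=\pi^*\chi^\natural$. The map $S'\to S$ is an isomorphism, a $\PP^1$-bundle (in which case $S\subseteq C$), or the blow-up of $S$ along $S\cap C$, which then has codimension two. In the first case there is nothing to prove. In the other two, the projective bundle and blow-up formulas give
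\[
H^*(S',\chi')\cong H^*(S,\chi^\natural)\oplus H^{*-2}(S\cap C,\chi^\natural)(-1).
\]
Since $S\cap C$ is a disjoint union of closed strata, this group is pure and $F$-semisimple.

Suppose now that $\chi$ is ramified along $D_1$ or $D_2$, so that $\chi^\natural$ vanishes on $C$. We claim that $\chi'$ has no cohomology on $S'\cap\pi^{-1}(c)$, for every geometric point $c$ of $C$. This is clear if $\chi$ is ramified along $E$. If it is not, then $\chi$ is ramified along both $D_1$ and $D_2$. So $\chi'$ vanishes at the two points where the line $\pi^{-1}(c)$ meets their strict transforms. On the remaining $\Gm$ it is either zero or a nontrivial tame sheaf of rank one, and in both cases it has no compactly supported cohomology. The set $S'\cap\pi^{-1}(c)$ is empty, one of the two points, or the whole line. The claim follows. Hence
\[
H^*(S',\chi')=H^*_c(S'\setminus E,\chi')=H^*_c(S\setminus C,\chi^\natural)=H^*(S,\chi^\natural).\qedhere
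\]
\end{proof}

We need an explicit resolution in order to pass from closed strata to their unions. Let $A'\subseteq A$ be closed unions of strata of a pair, and put
\begin{equation}\label{res}
I^a(A,A')=\bigoplus_{\substack{S_0\supsetneq\dots\supsetneq S_a\\ S_0\subseteq A,\ S_0\not\subseteq A'}}(\Ql)_{S_a},
\end{equation}
where the sum runs over chains of closed strata. We give $I^\bullet(A,A')$ the simplicial differential.

The stalk of this complex at a point $x$ is the relative cochain complex of two order complexes. One is that of the closed strata containing $x$ and contained in $A$, and the other is the same for $A'$. Each of these posets is empty or has a smallest element. Therefore $I^\bullet(A,A')$ is a resolution of the constant sheaf on $A\setminus A'$, extended by zero.

\begin{lm}\label{union}
If $(P,D,\chi)$ satisfies $(*)$, then $H^*_c(W,\chi^\natural)$ is $F$-semisimple for every locally closed union $W$ of open strata.
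\end{lm}

\begin{proof}
Take $A=\overline W$ and $A'=\overline W\setminus W$. The complex $I^\bullet(A,A')\otimes\chi^\natural$ gives a spectral sequence converging to $H^*_c(W,\chi^\natural)$. Its term $E_1^{a,b}$ is a direct sum of groups $H^b(S,\chi^\natural)$. Apply Lemma \ref{ss}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.a on varieties of Fermat type}\label{pfa}

The next lemma is a standard form of toroidal elimination of indeterminacy, going back to \cite{DCP}. We include the proof because we need the centers to have codimension two.

\begin{lm}\label{extend}
Let $(P,D)$ be a pair with interior $U$, let $\overline X$ be a complete toric variety, and let $g:U\to T_{\overline X}$ be a map. After finitely many blow-ups of closed strata of codimension two, $g$ extends to a map $P'\to\overline X$ that sends each open stratum into a single orbit.
\end{lm}

\begin{proof}
Let $u$ be a unit on $U$, with divisor $\sum a_iD_i$. Call a component of $D_i\cap D_j$ \emph{bad} if $a_i>0>a_j$, and call $a_i-a_j$ its size. Blow up a bad stratum $C\subseteq D_i\cap D_j$ of maximal size $s$. The exceptional divisor $E$ has coefficient $a_i+a_j$.

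Suppose that this coefficient is positive. A new bad stratum lies in $E$ and in the strict transform of some $D_l$ with $a_l<0$. This $D_l$ meets $D_i$, so $a_i-a_l\le s$, and the new stratum has size $a_i+a_j-a_l<s$. The case of a negative coefficient is symmetric, and a zero coefficient creates no bad stratum. So the number of bad strata of size $s$ drops. After finitely many steps the zeros and poles of $u$ are disjoint, and they remain so under further blow-ups.

Choose a finite set $\mathcal M$ of characters such that every cone of the fan of $\overline X$ is an intersection of half-spaces $\pm m\ge0$ with $m\in\mathcal M$. Apply the above to each unit $g^*m$, $m\in\mathcal M$. Each boundary component $D_i$ of the resulting pair defines a cocharacter $v_i$, by $\langle m,v_i\rangle=\operatorname{ord}_{D_i}(g^*m)$.

The $v_i$ of the components through a given point lie weakly on one side of each hyperplane $m^\perp$, $m\in\mathcal M$. Hence they lie in one cone $\sigma$ of the fan. For every $m\in\sigma^\vee$, the function $g^*m$ is then regular at the point, so $g$ extends there as a map to $U_\sigma$. Such a function vanishes at the point exactly when $\langle m,\sum v_i\rangle>0$. So the orbit of the image depends only on the open stratum.
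\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.a]
We may enlarge $k$ and treat each component of $Z$ separately. So let $Z$ be irreducible, and let $U\to Z$ be a dominant map as in \ref{n4}, where $U$ is the interior of a Fermat pair.

Choose a toric completion $X\subseteq\overline X$, and apply Lemma \ref{extend} to $U\to T_X$. Let $P'$ be the resulting variety, and let $Q\subseteq P'$ be the preimage of $X$. Then $Q$ is smooth and proper over $X$. Since $Q$ is normal and $\nu$ is finite, $U\to Z$ extends to a map $q:Q\to Z$. This map is proper and dominant, hence surjective. Put
\[
h=f\nu q:Q\to Y .
\]

We verify the hypothesis of Proposition \ref{crit} for $h$ and $K=\Ql[\dim Q]$, taking for the $W_\alpha=G_\alpha$ the orbits of $Y$. Fix an orbit $O=O(\sigma)$, and put
\[
W=h^{-1}(O)\ \subseteq\ V=h^{-1}(U_\sigma).
\]
Both are unions of open strata of $P'$. The set $V$ is open and contains $U$, and $W$ is closed in $V$.

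Let $L_\theta$ be a character sheaf on $O$. Pull it back along the composition $V\to U_\sigma\to O$. We obtain a lisse sheaf on $V$ whose restriction to $W$ is $h^*L_\theta$, and whose restriction to $U$ is a Kummer sheaf $\chi$. Since $V$ is smooth, this lisse sheaf is $\chi^\natural|_V$. Therefore
\begin{equation}\label{restr}
h^*L_\theta=\chi^\natural|_W .
\end{equation}
By Lemmas \ref{base} and \ref{blow}, condition $(*)$ holds for $\chi$ on $P'$. By Lemma \ref{union}, $H^*_c(W,h^*L_\theta)$ is $F$-semisimple. Proposition \ref{crit} now shows that $Rh_*\Ql$ is semisimple.

Finally, \cite[Theorem 2.1.2]{dCHL} states that, for a proper map of varieties over $k$, the intersection complex of the image is a direct summand, over $k$, of the direct image of the intersection complex of the source. So $\I_Z$ is a direct summand of $Rq_*\Ql$, and $R(f\nu)_*\I_Z$ is a direct summand of $Rh_*\Ql$. Its perverse cohomology sheaves are thus semisimple, and we conclude by Proposition \ref{package}.
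\end{proof}

\subsection{Proof of Theorem \ref{main}.b on the stalks}\label{pfb}

\begin{lm}\label{cheb}
Let $V$ be a smooth irreducible variety, let $k'/k$ be a finite extension, and let $\E$ be a semisimple lisse sheaf on $V_{k'}$. For all closed points $x\in V$ outside a negligible set, the stalks of $\E$ above $x$ are $F$-semisimple.
\end{lm}

\begin{proof}
The direct image of $\E$ on $V$ is semisimple. Its stalk at $x$ is $F$-semisimple exactly when all the stalks of $\E$ above $x$ are. So we may assume that $k'=k$. We may also assume that $\dim V>0$. Let $\Gamma$ be the image of $\pi_1(V)$ in the representation $\E$. Its Zariski closure $G$ is reductive, possibly disconnected.

We claim that the semisimple elements contain a dense open subset of each component of $G$. Unipotent elements lie in $G^\circ$, so each component contains a semisimple element $s$. The connected centralizer $H$ of $s$ is reductive. The map
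\[
G^\circ\times H\to sG^\circ,\qquad (g,z)\mapsto g\,sz\,g^{-1},
\]
is smooth at $(1,1)$, because $\operatorname{Ad}(s)-1$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}H$. Hence it is dominant. The semisimple elements $z$ contain a dense open subset of $H$, and $sz$ is semisimple for each of them. The claim follows.

Let $C\subseteq G$ be the Zariski closure of the set of elements that are not semisimple. It is invariant under conjugation and nowhere dense. The Zariski closure of a nonempty open subset of $\Gamma$ contains a component of $G$. So $C\cap\Gamma$ is an analytic subset with empty interior of the compact $\ell$-adic Lie group $\Gamma$, and it has Haar measure zero. Being closed, it has arbitrarily small density in suitable finite quotients of $\Gamma$. The Chebotarev theorem \cite[Theorem 7]{Se}, applied to these quotients, shows that the points with Frobenius in $C$ have density zero.
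\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.b]
We keep the notation of \S\ref{pfa}, with all data defined over a finite extension $k'$ of $k$. Since $\I_Z$ is a direct summand of $Rq_*\Ql$, it is enough to treat $H^*(h^{-1}(y))$.

Let $S\subseteq\overline W$ be a closed stratum of $P'$. Then $S^\circ=S\cap V$ is smooth. It is closed in $W$, and hence proper over $O$. It is also a locally closed union of open strata. By (\ref{restr}) and Lemma \ref{union}, Proposition \ref{crit} applies to $h_S:S^\circ\to O_{k'}$. So $Rh_{S*}\Ql$ is semisimple, and it is pure of weight zero.

Choose a dense open subset $O'\subseteq O$ over which all the finitely many sheaves $R^bh_{S*}\Ql$ are lisse. On $O'_{k'}$, the sheaf $R^bh_{S*}\Ql$ is semisimple and pure of weight $b$. By Lemma \ref{cheb}, all these sheaves have $F$-semisimple stalks above each closed point of $O'$ outside a negligible set.

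For a point $y$ above such a closed point, restrict the resolution $I^\bullet(\overline W,\emptyset)$ of (\ref{res}) to $h^{-1}(y)$. We obtain a spectral sequence converging to $H^*(h^{-1}(y))$, whose term $E_1^{a,b}$ is a direct sum of stalks $(R^bh_{S*}\Ql)_y$. Apply Lemma \ref{ss}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.c on complete intersections}\label{pfc}

We first recall how an intersection complex restricts to a general fiber. Let $\pi:V\to B$ be a map to a smooth irreducible variety. Let $S$ be a simple perverse sheaf on $V$ whose support $\Sigma$ dominates $B$.

Write $S$ as the intermediate extension of $L[\dim\Sigma]$, where $L$ is an irreducible lisse sheaf on a smooth dense open subset $\Sigma^\circ\subseteq\Sigma$. After shrinking $\Sigma^\circ$, we may assume that the reduced geometric fibers of $\Sigma^\circ\to B$ are smooth. Indeed, after a radicial extension of the function field of $B$, the reduced generic fiber is generically smooth.

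\begin{lm}\label{fiber}
For all closed points $b$ in a dense open subset of $B$, the complex $S|_{V_b}[-\dim B]$ is the intermediate extension of $L|_{\Sigma^\circ_b}[\dim\Sigma-\dim B]$.
\end{lm}

\begin{proof}
By generic base change (\cite[Th.~finitude]{De}, \cite[\S3]{KL}), restriction to the fibers over a dense open subset of $B$ commutes with Verdier duality, up to the usual shift and twist. Stratify $\Sigma$, with open stratum $\Sigma^\circ$, so that $S$ and its dual have lisse cohomology sheaves on the strata. Shrink $B$ so that each remaining stratum has all its fibers of the expected dimension. Then $S|_{V_b}[-\dim B]$ and its dual inherit the strict support conditions outside $\Sigma_b^\circ$. These conditions characterize the intermediate extension.
\end{proof}

\begin{pr}\label{special}
{\rm({\bf Specialization of a simple perverse sheaf})}
For all closed points $b\in B$ outside a negligible set, $S|_{V_b}$ is semisimple over $k(b)$.
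\end{pr}

\begin{proof}
Put $\E=(\pi|_{\Sigma^\circ})_*(L\otimes L^\vee)$. Shrink $B$ so that Lemma \ref{fiber} holds, $\E$ is lisse, and the formation of $\E$ commutes with base change.

We claim that $\E$ is semisimple. Let $\Gamma_\Sigma$ and $\Gamma_B$ be the absolute Galois groups of the two function fields. The map $\Gamma_\Sigma\to\Gamma_B$ has an open image $\Gamma'$, and we denote its kernel by $N$. The group $\Gamma_B$ permutes the components of the geometric generic fiber of $\Sigma^\circ$ transitively, with stabilizer $\Gamma'$. The sections of $L\otimes L^\vee$ on one component are the $N$-invariants. So the generic stalk of $\E$ is
\[
\operatorname{Ind}_{\Gamma'}^{\Gamma_B}\bigl((L\otimes L^\vee)^N\bigr).
\]
By Chevalley's theorem, $L\otimes L^\vee$ is semisimple, and hence so is its subrepresentation $(L\otimes L^\vee)^N$. In characteristic zero, induction from a subgroup of finite index preserves semisimplicity. This proves the claim.

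By Lemma \ref{cheb}, $\E_b$ is $F$-semisimple for $b$ outside a negligible set. Fix such a $b$ and put $S_b=S|_{V_b}[-\dim B]$. The simple mixed sheaf $L$ is pure, so $S_b$ is a pure perverse sheaf by Lemma \ref{fiber}. Intermediate extension is fully faithful. Hence $\E_b$ is the endomorphism algebra of $S_b$ over $\kb$, with its Frobenius action.

If $S_b$ had a summand $S'\otimes E_n$ with $n\ge2$, then $\E_b$ would contain $\operatorname{End}(E_n)$, on which Frobenius is unipotent and nontrivial. So there is no such summand, and $S_b$ is semisimple by Proposition \ref{package}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.c]
Let $\cZ\subseteq X\times B$ be the closure of the zero locus of (\ref{univ}). It is of Fermat type by \ref{n7}, and $f\times\mathrm{Id}_B$ is a proper toric map. By Theorem \ref{main}.a,
\[
R(f\times\mathrm{Id}_B)_*\I_{\cZ}\;\cong\;\bigoplus_iS_i[-d_i],
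\]
where the $S_i$ are simple perverse sheaves on $Y\times B$.

For $b$ in a dense open subset of $B$, the reduced fiber of $\cZ$ over $b$ is $Z_b$. By Lemma \ref{fiber}, after shrinking this subset, $\I_{\cZ}$ restricts to $\I_{Z_b}$. Proper base change gives
\[
Rf_*\I_{Z_b}\;\cong\;\bigoplus_iS_i|_{Y\times b}[-d_i].
\]
The summands whose support does not dominate $B$ vanish for $b$ in a dense open subset. The others are semisimple for $b$ outside a negligible set, by Proposition \ref{special}. The last assertion of c) is the case where $Y$ is a point.
\end{proof}

\begin{thebibliography}{dCHL}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Br]{Br} J.-L.~Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986).

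\bibitem[dC]{dC} M.~A.~de Cataldo, Proper toric maps over finite fields, arXiv:1503.02679.

\bibitem[dCHL]{dCHL} M.~A.~de Cataldo, T.~J.~Haines, L.~Li, Frobenius semisimplicity for convolution morphisms, arXiv:1602.00645.

\bibitem[DCP]{DCP} C.~De Concini, C.~Procesi, Complete symmetric varieties II, Adv. Stud. Pure Math. 6 (1985).

\bibitem[De]{De} P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[FFK]{FFK} A.~Forey, J.~Fres\'an, E.~Kowalski, Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution, arXiv:2109.11961.

\bibitem[GL]{GL} O.~Gabber, F.~Loeser, Faisceaux pervers $\ell$-adiques sur un tore, Duke Math. J. 83 (1996).

\bibitem[Ka]{Ka} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem[KL]{KL} N.~Katz, G.~Laumon, Transformation de Fourier et majoration de sommes exponentielles, Publ. Math. IH\'ES 62 (1985).

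\bibitem[LP]{LP} M.~Larsen, R.~Pink, On $\ell$-independence of algebraic monodromy groups in compatible systems of representations, Invent. Math. 107 (1992).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Se]{Se} J.-P.~Serre, Zeta and $L$ functions, in \emph{Arithmetical algebraic geometry}, Harper and Row, 1965.

\bibitem[Sh]{Sh} T.~Shioda, An explicit algorithm for computing the Picard number of certain algebraic surfaces, Amer. J. Math. 108 (1986).

\bibitem[SK]{SK} T.~Shioda, T.~Katsura, On Fermat varieties, T\^ohoku Math. J. 31 (1979).

\end{thebibliography}

\end{document}
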